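\documentclass[leqno]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\GH}{\mathcal{G\!H}}
\newcommand{\dGH}{\operatorname{d}_{\mathrm{GH}}}
\DeclareMathOperator{\dis}{dis}

\begin{document}
\title{Two Ultrametric Spaces without a Midpoint\\ in the Gromov--Hausdorff Class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Vikhrov's theorem that two countable complete bounded metric spaces at Gromov--Hausdorff distance $1/4$ need not have a midpoint.
One of our spaces is an infinite simplex with a single short edge, the other is a disjoint union of finite simplices, and the proof counts separated points in one ball.
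We also give a short direct proof for Vikhrov's original pair.
\end{abstract}

\section{Introduction}\label{sec:intro}
For nonempty metric spaces $A$ and $B$, the Gromov--Hausdorff distance $\dGH(A,B)$ is the infimum of those $r>0$ for which some metric space contains isometric copies of $A$ and $B$, each lying in the $r$-neighborhood of the other.
This note concerns the question of whether two spaces at finite distance are always joined by a shortest curve in the class $\GH$ of all metric spaces.

In the compact case the answer is yes, by a theorem of Ivanov, Nikolaeva and Tuzhilin~\cite{INT}.
Explicit shortest curves were then obtained from optimal correspondences by Ivanov, Iliadis and Tuzhilin~\cite{IIT} and by Chowdhury and M\'emoli~\cite{CM}.
Without compactness, a finite distance is still the infimum of the lengths of curves, as Borzov, Ivanov and Tuzhilin showed~\cite[Theorem~2.1]{BIT}.

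This infimum need not be attained.
In his work on Steiner trees, Mikhailov found a countable complete bounded ultrametric space that has no shortest curve to a certain two-point space~\cite[Theorem~5.7]{Mik}; that statement does not address midpoints.
Vikhrov found countable complete spaces of diameter at most $6$, at distance $1/4$, that do not even have a midpoint~\cite[Theorem~4.2]{Vik}.
His proof classifies the correspondences of distortion less than $1$ between the two spaces and from each space to itself.
A general existence lemma then supplies optimal correspondences from a supposed midpoint to both spaces, and their composition contradicts the classification.

We prove Vikhrov's result with a simpler pair $X,Y$ (Theorem~\ref{thm:main}).
The argument follows just two points $u,v$ of a supposed midpoint.
The set of distances of $X$ alone yields such points with $3/4\le d(u,v)\le5/4$ (Lemma~\ref{lem:pair}).
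A nearly optimal correspondence with $Y$ must send them into a very large simplex, whereas the size of that simplex can be read off from a ball around $u$.
We do not classify or compose correspondences, and we need no existence result for optimal ones.
In addition, both spaces are ultrametric.

Vikhrov states his theorem for a specific pair, so in Section~\ref{sec:original} we prove it for that pair too, again by following two points.
Sections~\ref{sec:example} and~\ref{sec:original} are independent of each other.

Several ideas come from earlier work.
The marked pair of points whose error approaches the infimum of the distortions without reaching it is Vikhrov's~\cite{Vik}.
An ultrametric space assembled from a sequence of clusters already occurs in Mikhailov's example~\cite{Mik}.
The count in Section~\ref{sec:example} uses the idea of the canonical partition of Ivanov and Tuzhilin~\cite{IT}.
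Lemma~\ref{lem:pair} is a form of the well-known stability of the set of distances; see M\'emoli~\cite{Mem}.

\section{Preliminaries}\label{sec:prelim}
Metric spaces are assumed nonempty.
We use only the triangle inequality for $\dGH$ and formula~\eqref{eq:gh} below.

\begin{define}
Let $\RR(A,B)$ denote the set of correspondences between $A$ and $B$, that is, of subsets $R\subset A\times B$ that project onto both factors.
Points $a,b$ with $(a,b)\in R$ are called partners.
The distortion $\dis R$ is the supremum of $|d_A(a,a')-d_B(b,b')|$ over all $(a,b),(a',b')\in R$.
\end{define}
By~\cite[Theorem~7.3.25]{BBI}, all metric spaces $A,B$ satisfy
\begin{equation}\label{eq:gh}
 2\dGH(A,B)=\inf\{\dis R:R\in\RR(A,B)\}.
\end{equation}
Two partners of the same point are at most $\dis R$ apart.
Hence, if all nonzero distances in $B$ exceed $\dis R$, then $R$ is the graph of a surjection $A\to B$.

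\begin{define}
Let $D=\dGH(A,B)<\infty$.
A space $M$ is a midpoint of $A$ and $B$ if it is at distance $D/2$ from each of them.
A shortest curve from $A$ to $B$ is a continuous curve in $\GH$ with these endpoints whose length with respect to $\dGH$ equals $D$.
\end{define}
By continuity, a shortest curve contains a space $M$ with $\dGH(A,M)=D/2$.
This space is a midpoint, because $\dGH(A,M)+\dGH(M,B)$ lies between $D$ and the length of the curve.
So spaces without a midpoint have no shortest curve between them.

\section{Isolated Distances}\label{sec:isolated}
The following observation produces the two points $u,v$.

\begin{lemma}\label{lem:pair}
Let $t$ be a value of $d_A$ that differs by at least $1$ from every other value of $d_A$, zero included.
If $\dGH(A,M)=1/8$, then there are $u,v\in M$ with $|d_M(u,v)-t|\le1/4$.
\end{lemma}
\begin{proof}
Fix a correspondence of distortion less than $1/2$, and let $u,v\in M$ be partners of two points of $A$ at distance $t$.
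Then $|d_M(u,v)-t|<1/2$.
Under any $R\in\RR(A,M)$ with $\dis R<1/2$, the distance between partners of $u$ and $v$ differs from $t$ by less than $1$, so it equals $t$.
Thus $|d_M(u,v)-t|\le\dis R$, and these distortions have infimum $1/4$ by~\eqref{eq:gh}.
\end{proof}

\section{An Ultrametric Counterexample}\label{sec:example}
Let $X$ be a countably infinite set with two marked points $p\ne q$.
Let $Y$ be the disjoint union of sets $Y_n$, $n\ge6$, where $Y_n$ has $n$ points.
For distinct points, put
\begin{equation}\label{eq:metrics}
 d_X(x,x')=\begin{cases}1,&\{x,x'\}=\{p,q\},\\ 2,&\text{otherwise},\end{cases}
 \qquad
 d_Y(y,y')=\begin{cases}3/2+1/n,&y,y'\in Y_n,\\ 5/2,&\text{otherwise}.\end{cases}
\end{equation}
The two longest sides of every triangle are equal, so both spaces are ultrametric.
They are complete because their nonzero distances are at least $1$.

\begin{theorem}\label{thm:main}
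The countable complete ultrametric spaces $X$ and $Y$, of diameters $2$ and $5/2$, satisfy $\dGH(X,Y)=1/4$, and no metric space $M$ satisfies
$$
 \dGH(X,M)=\dGH(M,Y)=\frac18.
$$
Consequently, no shortest curve joins $X$ to $Y$ in $\GH$.
\end{theorem}
\begin{proof}
The diameters differ by $1/2$, so every correspondence has distortion at least $1/2$.
A bijection $X\to Y$ that sends $p$ and $q$ into $Y_n$ changes their distance by $1/2+1/n$ and every other distance by at most $1/2$.
Letting $n\to\infty$ gives $\dGH(X,Y)=1/4$.

Assume that $M$ is a midpoint.
The values of $d_X$ are $0,1,2$, so by Lemma~\ref{lem:pair} we can fix $u,v\in M$ with $3/4\le d_M(u,v)\le5/4$.
Take any $R\in\RR(M,Y)$ with $\dis R<1/3$.
It is the graph of a surjection $f\colon M\to Y$, and $0<d_Y(f(u),f(v))<5/2$.
Therefore $f(u)$ and $f(v)$ are distinct points of some $Y_n$, and
\begin{equation}\label{eq:gap}
 \dis R\ge\Bigl(\frac32+\frac1n\Bigr)-\frac54=\frac14+\frac1n.
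\end{equation}

We claim that $n$ does not depend on $R$.
If $f(m)\in Y_n$, then $d_M(u,m)<3/2+1/6+1/3=2$; otherwise $d_M(u,m)>5/2-1/3>2$.
So $f^{-1}(Y_n)$ is the open ball of radius $2$ about $u$.
Next, two points of $M$ are less than $1/3$ apart if their images coincide, and more than $3/2-1/3>1$ apart if their images differ.
Hence $n$ is the largest number of points in this ball with pairwise distances greater than $1$, which proves the claim.

Taking the infimum over $R$ in~\eqref{eq:gap} now gives $1/4\ge1/4+1/n$, a contradiction.
\end{proof}

\section{The Original Counterexample}\label{sec:original}
Vikhrov's spaces, which we denote by $X'$ and $Y'$, are copies of $\Z$.
With $e(j)=1/(|j|+2)$, their nonzero distances are as follows:
$$
\begin{array}{c|c|c}
 \text{pair}&d_{X'}&d_{Y'}\\ \hline
 \{j,j+1\}&4\text{ if }j=0,\ \ 3\text{ otherwise}&7/2-e(j)\\
 \{j,j+2\}&11/2&6\text{ if }j=0,\ \ 5\text{ otherwise}\\
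 \text{all others}&11/2&11/2
\end{array}
$$
Every entry belongs to $[3,6]$, which gives both the triangle inequality and completeness.

\begin{theorem}[{Vikhrov~\cite[Theorem~4.2]{Vik}}]\label{thm:original}
The countable complete spaces $X',Y'$ of diameter at most $6$ are at distance $1/4$ and have no midpoint.
Consequently, no shortest curve joins them in $\GH$.
\end{theorem}
\begin{proof}
The diameters again differ by $1/2$.
The shift $j\mapsto j+k$ changes the distance of the pair $\{0,1\}$ by $1/2+e(k)$ and every other distance by at most $1/2$.
Letting $k\to\infty$ gives $\dGH(X',Y')=1/4$.

Assume that $M$ is a midpoint.
The values of $d_{X'}$ are $0,3,4,11/2$, so by Lemma~\ref{lem:pair} we can fix $u,v\in M$ with $15/4\le d_M(u,v)\le17/4$.
Any $R\in\RR(M,Y')$ with $\dis R<1/2$ is the graph of a surjection $f\colon M\to\Z$, and the table shows that
\begin{equation}\label{eq:adjacent}
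 |f(m)-f(m')|\le1\iff d_M(m,m')<9/2.
\end{equation}
Since $f(u)\ne f(v)$, it follows that $\{f(u),f(v)\}=\{j,j+1\}$ for some $j$.
Then $\dis R\ge15/4-(7/2-e(j))=1/4+e(j)$.
This contradicts~\eqref{eq:gh} once we bound $|j|$ independently of $R$.

Fix one surjection $g$ of this kind, and choose $m_i\in g^{-1}(i)$ for $i\in\Z$, with $m_{g(u)}=u$.
Applying~\eqref{eq:adjacent} to $g$ and then to $f$, we get $|f(m_i)-f(m_{i+1})|\le1$ for all $i$.
In particular $|f(m_0)-f(m_2)|\le2$, while $d_{Y'}(f(m_0),f(m_2))>6-1/2-1/2=5$.
By the table, $f(m_0)\in\{0,2\}$.
Hence $|f(u)|\le2+|g(u)|$, and so $|j|\le3+|g(u)|$.
\end{proof}

\end{document}
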